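\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Non-isotopic Symplectic Tori via Finite Quotients]
{Homologous Non-isotopic Symplectic Tori\\ via Finite Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E(1)_K$ be the result of knot surgery on the rational elliptic surface
with a nontrivial fibred knot $K$. Etg\"u and Park showed that its fiber
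class is represented by infinitely many non-isotopic symplectic tori. We give
an elementary proof, which tells the tori apart by finite quotients of the
fundamental groups of their complements. It uses no gauge theory and no
theorem on Dehn surgery.
\end{abstract}

\maketitle

%---------------------------------------------------------------------------

\section{Introduction}

This paper returns to a theorem of Etg\"u and Park \cite{ep} on knotted
symplectic tori in small $4$-manifolds. Let $F$ be a regular fiber of the
rational elliptic surface $E(1)$, and let $E(1)_K$ be the manifold obtained by
Fintushel--Stern surgery \cite{fs:knots} along $F$ with a knot $K\subset S^3$.
Our aim is an elementary proof of the following.

\begin{theorem}[Etg\"u--Park]\label{thm:main}
For every nontrivial fibred knot $K$, the primitive class
$[F]\in H_2(E(1)_K)$ is represented by infinitely many pairwise non-isotopic
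tori, all symplectic for the same form. Moreover, no self-diffeomorphism of
$E(1)_K$ carries one of these tori to another.
\end{theorem}

Infinite families of homologous non-isotopic symplectic tori go back to
Fintushel and Stern \cite{fs:tori}. Vidussi \cite{vidussi} obtained
Theorem~\ref{thm:main} for fibred knots with a trefoil summand. His argument
and that of \cite{ep} rest on gluing formulas for Seiberg--Witten invariants.
The work closest to ours is a later note of Etg\"u and Park \cite{ep:note};
see also Park, Poddar and Vidussi \cite{ppv}. There the complements of the
tori of \cite{ep} are shown to have the same fundamental groups as the
$1/q$-surgeries on $K$. One must then prove that these surgeries yield
infinitely many groups, and for a general $K$ even their nontriviality is an
instance of Property~P.

We avoid this problem by choosing a group first and finding the torus
afterwards. When $K$ has genus at least two, a handle slide in the fiber
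surface shows that \emph{every} perfect group on two generators is a quotient
of the group of some symplectic torus in the class $[F]$
(Theorem~\ref{thm:quotient}). Nothing needs to be known about the monodromy,
and the alternating groups then give infinitely many tori. In genus one only
the trefoils and the figure-eight knot occur. For these we use the tori of
\cite{ep} and a computation with $2\times2$ matrices. Beyond the construction
of $E(1)_K$, the topological input consists of this classification and two
textbook facts about Dehn twists.

Section~\ref{sec:surgery} recalls the manifold, Section~\ref{sec:tori}
constructs the tori, and Section~\ref{sec:quotients} distinguishes them.
Section~\ref{sec:other} records an extension to other ambient manifolds.
Isotopies are smooth, homology is integral, and $\ncl{\ \cdot\ }$ denotes
normal closure.

%---------------------------------------------------------------------------

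\section{Knot Surgery 4-Manifolds}\label{sec:surgery}

Let $K$ be a fibred knot of genus $g\geq1$, with exterior
$Y=S^3\setminus\nu K$, group $G=\pi_1(Y)$, meridian $\mu$ and longitude
$\lambda$. Write $\theta:Y\to S^1$ for the fibration and $\Sigma$ for its
fiber. Thus $Y$ is the mapping torus of a diffeomorphism $\varphi$ of $\Sigma$
that is the identity near $\partial\Sigma=\lambda$, and a point of
$\partial\Sigma$ traces out $\mu$.

\begin{definition}[\cite{fs:knots}]
The \emph{knot surgery manifold} is
\begin{equation}\label{eq:surgery}
E(1)_K=[E(1)\setminus\nu F]\cup_{T^3}[S^1\times Y],
\end{equation}
where $S^1\times\mu$ is glued to a parallel copy of $F$, and $\lambda$ to a
meridian of $F$.
\end{definition}

Recall that $E(1)\setminus\nu F$ is simply connected: $E(1)$ is, and the
meridian of $F$ bounds a punctured sphere section. Hence
$\pi_1(E(1)_K)=G/\ncl{\mu,\lambda}=1$.

We fix the usual symplectic form on $E(1)_K$. Capping off the fibers of $Y$
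with disks gives a closed surface bundle $\theta:M_K\to S^1$, in which the
centers of the disks form a section $m$. There is a closed $2$-form $\eta$ on
$M_K$ that is positive on the fibers, and
\begin{equation}\label{eq:form}
\omega=ds\wedge d\theta+\eta
\end{equation}
is symplectic on $S^1\times M_K$, where $s$ is the coordinate on the first
factor \cite{thurston}. The manifold \eqref{eq:surgery} is the symplectic sum
\cite{gompf} of $S^1\times M_K$ and a suitably scaled $E(1)$ along
$S^1\times m$ and $F$. It therefore carries a symplectic form equal to
\eqref{eq:form} on $S^1\times Y$.

%---------------------------------------------------------------------------

\section{Homologous Symplectic Tori from Sections}\label{sec:tori}

As in \cite{ep,ppv,vidussi}, our tori are products of a circle with a curve
transverse to the fibers of $Y$. We describe the curves by their monodromies.

\begin{definition}
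A \emph{pointed monodromy} is a diffeomorphism $h$ of $\Sigma$, together with
an interior fixed point $p$, such that $h$ is the identity near
$\partial\Sigma$ and is isotopic to $\varphi$. The isotopy may move $p$ and
rotate $\partial\Sigma$.
\end{definition}

A choice of such an isotopy identifies the mapping torus of $h$ with $Y$, as
bundles over $S^1$. The point $p$ then traces out a section $C_h\subset\Int Y$
of $\theta$. Put
\[
T_h=S^1\times C_h\subset E(1)_K,\qquad
\Gamma_h=\pi_1(E(1)_K\setminus T_h).
\]

\begin{lemma}\label{lem:symplectic}
The torus $T_h$ is symplectic and represents $[F]$, and this class is
primitive.
\end{lemma}

\begin{proof}
The form \eqref{eq:form} restricts on $T_h$ to the area form
$ds\wedge d\theta$. Since $\theta_*:H_1(Y)\to\zz$ is an isomorphism,
$[C_h]=[\mu]$, and so $[T_h]=[S^1\times\mu]=[F]$. The boundary of
$\{{\rm point}\}\times\Sigma$ bounds in $E(1)\setminus\nu F$, which gives a
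$2$-cycle meeting $T_h$ transversely once.
\end{proof}

Let $\pi=\pi_1(\Sigma\setminus p)$, with base point on $\partial\Sigma$. By a
\emph{meridian} of $T_h$ we mean any element of $\Gamma_h$ freely homotopic to
the boundary of a normal disk, with either orientation.

\begin{lemma}\label{lem:group}
We have
\[
\Gamma_h\cong\pi\big/\ncl{\,\partial\Sigma,\ \gamma^{-1}h_*(\gamma)\ \
(\gamma\in\pi)\,},
\]
and a small loop around $p$ represents a meridian of $T_h$.
\end{lemma}

\begin{proof}
The space $Y\setminus C_h$ is the mapping torus of $h$ on $\Sigma\setminus p$,
so its group is $\langle\pi,t\mid t\gamma t^{-1}=h_*(\gamma)\rangle$. Here $t$
and $\partial\Sigma$ generate $\pi_1(\partial Y)$. By the Seifert--van Kampen
theorem, gluing the simply connected piece $E(1)\setminus\nu F$ to
$S^1\times(Y\setminus C_h)$ has the effect of killing $t$, $\partial\Sigma$
and the $S^1$ factor. A small disk about $p$ in $\Sigma$ is a normal disk
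of~$T_h$.
\end{proof}

%---------------------------------------------------------------------------

\section{Non-Isotopy: Finite Quotients}\label{sec:quotients}

Write $\Mod(S)$ for the mapping class group of a compact oriented surface $S$
relative to its boundary, and $\tau_c$ for the Dehn twist about a simple closed
curve $c$. Twists about disjoint curves commute, and
$\tau_c\tau_d\tau_c=\tau_d\tau_c\tau_d$ if $c$ and $d$ cross once. We need two
classical facts.

\smallskip
\noindent\emph{Generators} (Humphries \cite{humphries}; see
\cite[\S4.4]{fm}). Suppose $g\geq2$. Let $c_1,\dots,c_{2g}$ be a chain of
simple closed curves in $\Sigma$, meaning that consecutive curves cross once
and all other pairs are disjoint. Let $c_0$ be a boundary component of a thin
regular neighbourhood of $c_1\cup c_2\cup c_3$. Then the twists
$\tau_i=\tau_{c_i}$, $0\leq i\leq 2g$, generate $\Mod(\Sigma)$. Note that $c_0$
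crosses $c_4$ once, so it is nonseparating, and that $c_0,c_1,c_3$ bound a pair
of pants.

\smallskip
\noindent\emph{Disk pushing} (Birman \cite{birman}; see \cite[\S4.2]{fm}). Let
$D\subset\Int S$ be a disk and $\alpha$ a loop in $\Int S$ based at its center.
Drag $D$ around $\alpha$ by an isotopy of $S$, fixed near $\partial S$, from
the identity to a diffeomorphism $f_\alpha$ that is the identity near $D$.
Modulo powers of $\tau_{\partial D}$, the class of $f_\alpha$ in
$\Mod(S\setminus\Int D)$ depends only on $[\alpha]\in\pi_1(S)$. It equals
$\tau_e\tau_d^{-1}$ if $\alpha$ is the suitably oriented core of an annulus
that contains $D$ and has boundary $d\cup e$.

\begin{theorem}\label{thm:quotient}
Suppose $g\geq2$, and let $Q$ be a perfect group generated by two elements $x$
and $y$. Then there are a pointed monodromy $h$ and a surjection
$\Gamma_h\to Q$ taking a meridian of $T_h$ to $[x,y]$.
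\end{theorem}

\begin{proof}
Let $R$ be a regular neighbourhood of $c_1\cup c_2$ that misses
$c_0,c_4,\dots,c_{2g}$, and choose $p\in\Int R$. Since $R$ is a one-holed
torus, collapsing $\Sigma\setminus\Int R$ to a point turns $\Sigma\setminus p$
into a once-punctured torus. The group of the latter is free on two generators
whose commutator encircles $p$. Send these generators to $x$ and $y$. In this
way every path $\gamma$ in $\Sigma\setminus p$ with endpoints outside $R$
acquires a value $\rho(\gamma)\in Q$, which is multiplicative and invariant
under homotopy relative to the endpoints. In particular we get a surjection
$\rho:\pi\to Q$ that kills $\partial\Sigma$ and takes a loop around $p$ to
$[x,y]$.

Let $H\subset\Mod(\Sigma)$ be the subgroup of classes having a representative
$h$ with $h(p)=p$ and $\rho\circ h_*=\rho$. By Lemma~\ref{lem:group} it is
enough to show that $[\varphi]\in H$. We show that $H=\Mod(\Sigma)$. The twists
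$\tau_0,\tau_4,\dots,\tau_{2g}$ are supported outside $R$, so they lie in $H$.
For the other three generators we use the following.

\smallskip
\noindent\emph{Claim. If $c_0$ and two other curves $d,e$ bound a pair of pants
$P\subset\Sigma$, then $\tau_e\tau_d^{-1}\in H$.}
\smallskip

Cut $\Sigma$ along $c_0$, and cap off the copy of $c_0$ belonging to $P$ with a
disk $D$. The result is a connected surface $S\supset R$, and the same collapse
defines $\rho$ on paths in $S\setminus p$ with endpoints outside $R$. Take the
center of $D$ as base point. The kernel of $\pi_1(S\setminus p)\to\pi_1(S)$ is
normally generated by a loop around $p$. The surjection
$\rho:\pi_1(S\setminus p)\to Q$ therefore maps this kernel onto
\[
\ncl{[x,y]}=[Q,Q]=Q .
\]
Hence the core of the annulus $P\cup D$ is homotopic in $S$ to a loop $\alpha$
that misses $p$ and satisfies $\rho(\alpha)=1$.

Drag $D$ around $\alpha$ by an isotopy supported away from $p$ and
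$\partial S$. After removing $\Int D$ and regluing along $c_0$, we may view
$f_\alpha$ as a diffeomorphism of $\Sigma$ fixing $p$. With the core suitably
oriented, its class in $\Mod(\Sigma)$ is $\tau_e\tau_d^{-1}\tau_0^k$ for some
$k$.

To see that $f_\alpha$ preserves $\rho$, cut a based loop in
$\Sigma\setminus p$ into arcs at its crossings with $c_0$. The isotopy shows
that the image of each arc is homotopic in $S\setminus p$, relative to its
endpoints, to the original arc with a copy of $\alpha^{\pm1}$ attached (along a
radius of $D$) at each end lying on $\partial D$. As $\rho(\alpha)=1$, the value
of each arc is unchanged. Thus $\tau_e\tau_d^{-1}\tau_0^k\in H$, and the claim
follows since $\tau_0\in H$.

Suppose in addition that $d$ crosses $c_4$ once and that $e$ misses $c_4$. Then
$H$ contains
\[
(\tau_e\tau_d^{-1})\,\tau_4\,(\tau_e\tau_d^{-1})^{-1}
=\tau_d^{-1}\tau_4\tau_d=\tau_4\tau_d\tau_4^{-1}.
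\]
So it contains $\tau_d$, and then $\tau_e$. Taking $(d,e)=(c_3,c_1)$ gives
$\tau_3,\tau_1\in H$. Taking the image of this pair under a diffeomorphism
that is supported in $R$ and sends $c_1$ to $c_2$ gives $\tau_2\in H$. Hence
$H=\Mod(\Sigma)$.
\end{proof}

The use of a spare handle on which $\rho$ is trivial is familiar from
stabilization arguments for finite covers of surfaces; compare
\cite[\S6]{dt}. The next proof counts meridians by means of permutations, a
device known for classical knots (see \cite{bk}).

\begin{corollary}\label{cor:higher}
If $g\geq2$, the pairs $(E(1)_K,T_h)$ fall into infinitely many diffeomorphism
types.
\end{corollary}

\begin{proof}
Since $E(1)_K$ is simply connected, $\Gamma_h$ is generated by meridians. Since
$\Gamma_h$ is finitely generated, finitely many of them suffice. The least
number $r(T_h)$ needed is an invariant of the pair.

For odd $n\geq5$, apply Theorem~\ref{thm:quotient} to the alternating group
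$A_n$ with generators $x=(1\,2\,3)$ and $y=(1\,2\,\cdots\,n)$. The commutator
$[x,y]=(1\,2\,3)(2\,3\,4)^{-1}$ moves at most four letters, and hence so does
the image of every meridian. A generating set of $A_n$ must move all $n$
letters, so $r(T_h)\geq n/4$. Thus $r$ takes infinitely many values.
\end{proof}

In genus one there is no spare handle. However, the only fibred knots of genus
one are the two trefoils and the figure-eight knot \cite[Chapter~5]{bz}. Their
groups have the standard presentations
\begin{equation}\label{eq:twobridge}
G=\langle u,v\mid wu=vw\rangle,\qquad
w=uv\quad\text{or}\quad w=u^{-1}vuv^{-1}
\end{equation}
respectively, where $u$ and $v$ are meridians of $K$. We will reduce Riley's
parabolic representations \cite{riley} of these groups modulo a prime.
Formula \eqref{eq:dehn} below is the one found in \cite{ep:note}.

\begin{proposition}\label{prop:one}
If $g=1$, the groups $\Gamma_h$ fall into infinitely many isomorphism classes.
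\end{proposition}

\begin{proof}
Choose $p$ in a collar of $\partial\Sigma$ on which $\varphi$ is the identity,
and let $\Sigma'$ be the complement of this collar. Let $\delta$ be a
boundary-parallel curve in the collar separating $p$ from $\Sigma'$. For each
integer $q$, the map $h=\tau_\delta^{\,q}\varphi$ is a pointed monodromy. We
have $\pi/\ncl{\partial\Sigma}\cong\pi_1(\Sigma')$, and $\tau_\delta$ acts on
this group as $\gamma\mapsto\lambda\gamma\lambda^{-1}$, where
$\lambda=\partial\Sigma'$ is suitably oriented. Since
$G=\langle\pi_1(\Sigma'),\mu\mid\mu\gamma\mu^{-1}=\varphi_*(\gamma)\rangle$,
Lemma~\ref{lem:group} gives
\begin{equation}\label{eq:dehn}
\Gamma_h\cong
\langle\pi_1(\Sigma')\mid\lambda^{-q}\gamma\lambda^{q}=\varphi_*(\gamma)\rangle
\cong G/\ncl{\mu\lambda^q}.
\end{equation}

Given $n$, choose a prime $\ell>n$ with $\ell\equiv1\pmod 6$. For $z\in\ff_\ell$
substitute
\[
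u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
v=\begin{pmatrix}1&0\\z&1\end{pmatrix}
\]
in \eqref{eq:twobridge}. The relation becomes $w_{11}=0$, $w_{21}=zw_{12}$,
where
\[
w=\begin{pmatrix}1+z&1\\z&1\end{pmatrix}\quad\text{or}\quad
w=\begin{pmatrix}1-z+z^2&-z\\-z^2&1+z\end{pmatrix}.
\]
It holds if $z=-1$ in the first case, and if $z$ is a primitive sixth root of
unity in the second. The powers of $u$ and $v$ include all elementary matrices,
so we obtain a surjection from $G$ to the nonabelian simple group
$\PSL_2(\ff_\ell)$. Denote it by a bar.

The subgroup $[G,G]=\pi_1(\Sigma')$ also surjects. It is generated by two
elements whose commutator is $\lambda$, so $\bar\lambda\neq1$. Now
$\bar\lambda$ commutes with the nontrivial unipotent element $\bar\mu$, whose
centralizer is $\langle\bar\mu\rangle\cong\zz/\ell$. Thus
$\bar\lambda=\bar\mu^k$ with $k\not\equiv0\pmod\ell$. Choose a multiple $q$ of
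$n!$ with $1+kq\equiv0\pmod\ell$. Then the group \eqref{eq:dehn} surjects onto
$\PSL_2(\ff_\ell)$.

On the other hand, in any quotient of \eqref{eq:dehn} of order at most $n$ we
have $\lambda^q=1$, hence $\mu=1$, so the quotient is trivial. The least order
of a nontrivial finite quotient of $\Gamma_h$ is therefore defined and exceeds
$n$. As $n$ was arbitrary, this invariant takes infinitely many values.
\end{proof}

Isotopic tori are related by a diffeomorphism of $E(1)_K$. So
Theorem~\ref{thm:main} follows from Lemma~\ref{lem:symplectic},
Corollary~\ref{cor:higher} and Proposition~\ref{prop:one}.

%---------------------------------------------------------------------------

\section{Extension to Other Symplectic 4-Manifolds}\label{sec:other}

About the pair $(E(1),F)$ we used only that $F$ is a symplectic torus of square
zero with simply connected complement. The same proof therefore gives the
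following statement, which applies for instance to every elliptic surface
$E(n)$, $n\geq1$. An extension under homological hypotheses, based on
Seiberg--Witten theory, is stated in \cite[\S5]{ep}.

\begin{proposition}
Let $F$ be a symplectic torus of square zero in a closed symplectic
$4$-manifold $X$, with $\pi_1(X\setminus\nu F)=1$. For a nontrivial fibred knot
$K$, define $X_K$ as in \eqref{eq:surgery}. Then $[F]\in H_2(X_K)$ is primitive
and is represented by infinitely many symplectic tori, no two of which are
related by a self-diffeomorphism of $X_K$. \qed
\end{proposition}

%---------------------------------------------------------------------------

\end{document}
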